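# The Exact Number of Random Features Needed for $k$-means Clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many random linear features are needed so that solving $k$-means on those features gives a $\Gamma$-approximate clustering of the original points. The best previous bound, for $\Gamma=1+\varepsilon$, is $O(\log(k/\varepsilon)/\varepsilon^2)$. We determine the answer to leading order as $k\to\infty$, uniformly over all $\Gamma>1$. It is
$$\frac{(4+o(1))\ln k}{\ln\Gamma-1+1/\Gamma}.$$
A Gaussian matrix attains this bound, and no data-independent distribution over matrices improves on it. In particular, $(8+o(1))\varepsilon^{-2}\ln k$ features are necessary and sufficient for a $(1+\varepsilon)$-approximation as $\varepsilon\to0$. With a constant number $r$ of features the ratio is $O(k^{4/r})$. The proof shows that all $k$-clusterings of a dataset are controlled by one fixed distribution on pairs, at the price of a union bound over $O(k^2)$ events. It also applies to soft clusterings and to individual clusters.

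## 1 Introduction

A common way to speed up $k$-means is to multiply the data by a random matrix and cluster the result. Let $A\in\mathbb R^{m\times n}$ have rows $p_1,\dots,p_m$. For a partition $\mathcal S$ of the rows into at most $k$ clusters, let $\mathcal F(A,\mathcal S)$ be the sum of the squared distances from the points to their cluster centroids. Let $\mathcal S_{opt}$ be an optimal partition and $\mathrm F_{opt}$ its cost.

An *oblivious linear feature extraction* draws $R\in\mathbb R^{n\times r}$ independently of $A$ and returns $AR$. It has *ratio* $\Gamma$ on $A$ if every optimal partition $\hat{\mathcal S}$ of $AR$ satisfies $\mathcal F(A,\hat{\mathcal S})\le\Gamma\,\mathrm F_{opt}$. We ask for the smallest $r$ that achieves a given $\Gamma$ with good probability.

| Reference | Dimensions | Approximation ratio |
|---|---|---|
| [JL84] | $O(\varepsilon^{-2}\log m)$ | $1+\varepsilon$ |
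| [BZMD15] | $O(k/\varepsilon^2)$ | $2+\varepsilon$ |
| [CEMMP15] | $O(k/\varepsilon^2)$ | $1+\varepsilon$ |
| [CEMMP15] | $O(\varepsilon^{-2}\log k)$ | $9+\varepsilon$ |
| [MMR19] | $O(\varepsilon^{-2}\log(k/\varepsilon))$ | $1+\varepsilon$ |
| [CHHVW23] | $1$ | $\tilde O(k^4)$ |
| Theorems 7 and 9 (tight) | $\dfrac{(4+o(1))\ln k}{\ln\Gamma-1+1/\Gamma}$ | any $\Gamma>1$ |

*Table 1: Random projections for $k$-means clustering.*

### 1.1 Prior Work

Drineas et al. [DFKVV99] treated $k$-means as a constrained low-rank approximation problem. Boutsidis, Zouzias, Mahoney and Drineas [BZMD15] used this view to obtain a dimension independent of $m$, and asked for a relative-error guarantee. Cohen et al. [CEMMP15] supplied one. They also obtained a constant ratio in $O(\log k)$ dimensions by comparing the data with its optimal centers.

Becchetti et al. [BBCGS19] and Makarychev, Makarychev and Razenshteyn [MMR19] combined relative error with logarithmic dependence on $k$. The latter paper, which is the closest to ours, studies the graph of pairs whose distances are distorted. Charikar and Waingarten [CW22] gave another proof through coresets, and Charikar et al. [CHHVW23] analyzed projection to a line. None of these works determines the trade-off between $r$ and $\Gamma$. For preserving the length of a single vector, the sharp constant is known [BGK18].

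### 1.2 Summary of our Contributions

Theorem 5 bounds the distortion of all clusterings at once. Up to a lower-order term, the bound is what a union bound would give for $O(k^2)$ fixed vectors. It does not depend on $m$ or $n$ and has no additional logarithmic dependence on the accuracy.

Theorem 7 converts this into an approximation guarantee, and Theorem 9 proves a matching lower bound for every oblivious linear map. For example, the factor $2$ of [DFKVV99] needs $\left(\frac{4}{\ln 2-1/2}+o(1)\right)\ln k\approx20.7\ln k$ random features.

Theorem 5 also covers every single subset of the points whose cost is not negligible. Corollary 8 uses this to compare $\hat{\mathcal S}$ with $\mathcal S_{opt}$ cluster by cluster, a step toward the structural comparison raised in [BZMD15].

Our lower bound does not cover data-dependent or nonlinear maps. We also do not improve the polynomial-time approximation ratio of $k$-means itself, for which see [ACC+26].

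## 2 Linear Algebraic Formulation and our Approach

### 2.1 Linear Algebraic Formulation of $k$-means

Write $d_{ij}=\|p_i-p_j\|^2$.

**Definition 1.** A matrix $Z\in\mathbb R^{m\times m}$ is *$k$-admissible* if it is symmetric and entrywise nonnegative, has row sums at most $1$, and satisfies $\|Z\|_F^2\le k$. Its cost is
$$\mathcal F(A,Z)=\tfrac12\sum_{i,j}Z_{ij}d_{ij}.$$

Given at most $k$ disjoint subsets of the points, set $Z_{ij}=1/|S|$ when $i$ and $j$ lie in the same subset $S$, and $Z_{ij}=0$ otherwise. This matrix is $k$-admissible, and its cost is the total $k$-means cost of the subsets. For a partition, $Z$ is an orthogonal projection and $\mathcal F(A,Z)=\|A-ZA\|_F^2$. Every feasible point of the Peng–Wei relaxation [PW07] is also $k$-admissible.

### 2.2 Our Approach

The ratio $\mathcal F(AR,Z)/\mathcal F(A,Z)$ is an average of the distortions of the differences $p_i-p_j$, under a distribution on pairs that depends on $Z$. This distribution may be concentrated on very few of the $m^2$ pairs.

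We therefore modify each pair. An endpoint is replaced by its optimal centroid whenever that centroid is much closer to it than the other endpoint is. After this modification, the pair distribution of every $Z$ has $\chi^2$-divergence $O(k^2)$ from one fixed distribution. That distribution is built from the sensitivity weights used for coresets [LS10]. A change of measure then gives the main term, and the same estimates control the error caused by the replacement.

## 3 Preliminaries

**Notation.** We write $\hat x=x/\|x\|$, with $\hat 0=0$, and
$$\Delta(x,y)=\langle xR,yR\rangle-\langle x,y\rangle,\qquad \Delta(x)=\Delta(x,x).$$
A *Gaussian* matrix has i.i.d. $N(0,1/r)$ entries. A *sign* matrix has i.i.d. uniform $\pm1/\sqrt r$ entries. Put
$$I(\theta)=\tfrac12(\theta-1-\ln\theta),\qquad \tau(s)=2\sqrt{s/r}+2s/r .$$
The function $I$ is convex. For $0<\theta\le1$, the identity $I(\theta)=\frac12\int_\theta^1\frac{1-x}{x}\,dx$ gives
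$$\frac{(1-\theta)^2}{4}\le I(\theta)\le\frac{(1-\theta)^2}{4\theta}.\tag{1}$$

**Change of measure.** Let $q$ be a probability distribution, and let $\pi$ be a measure that is positive on the support of $q$. Two applications of Jensen's inequality give the following standard consequence of the Donsker–Varadhan inequality:
$$\sum qf\le\ln\sum\pi e^{f}+\ln\sum q^2/\pi.\tag{2}$$

**Random projections.** The first lemma is standard; see [Ach03]. Both lemmas are proved in the Appendix.

**Lemma 2.** *Let $u$ be a unit vector and $\psi(t)=\frac1r\ln\mathbb E\,e^{tr\Delta(u)}$. For a Gaussian matrix, $\psi(t)=-t-\frac12\ln(1-2t)$ for $t<\frac12$. For both Gaussian and sign matrices, $\psi(t)\le t^2/(1-2|t|)$ for $|t|<\frac12$. Consequently, each of the events $\pm\Delta(u)>\tau(s)$ has probability at most $e^{-s}$.*

For a Gaussian matrix, the Chernoff bound also gives $\Pr(\|uR\|^2<\theta)\le e^{-rI(\theta)}$ for $\theta<1$.

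**Lemma 3.** *Let $R$ be a Gaussian or sign matrix, let $K\ge1$ and $0<\delta<1$, and put $L=\ln(10^4K^2/\delta)$. Let $\pi$ be a measure of mass at most $1$ on a finite set. For each element $\omega$ let $W_\omega=\Delta(x_\omega,y_\omega)$, where $x_\omega,y_\omega$ are fixed unit or zero vectors. With probability at least $1-0.026\delta$, every nonnegative measure $c$ supported on the support of $\pi$ satisfies*
$$\sum cW^2\le\tau(L)^2\Big(\sum c+\frac1K\sqrt{\sum c^2/\pi}\Big).$$

## 4 One Distribution on Pairs for All Clusterings

Let $o_i$ be the centroid of the cluster of $\mathcal S_{opt}$ that contains $i$. Put $e_i=p_i-o_i$ and $\rho_i=\|e_i\|^2$, so that $\sum_i\rho_i=\mathrm F_{opt}$.

Let $\Omega$ be the disjoint union of the $m$ points and the at most $k$ optimal centroids. Give each centroid mass $s=1/(2k)$, and give point $i$ mass $s_i=\rho_i/(2\mathrm F_{opt})$, or mass zero if $\mathrm F_{opt}=0$. Let $\pi=s\otimes s$ on $\Omega\times\Omega$. It has mass at most $1$.

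Fix $h\ge1$, and set
$$K=kh^2,\qquad \eta=\tfrac14K^{-1/4}.$$
From now on, sums over $i,j$ range over ordered pairs with $d_{ij}>0$. Let $\alpha_{ij}=1$ if $\rho_i\le\eta^2d_{ij}$, and $\alpha_{ij}=0$ otherwise. Let $x_{ij}\in\Omega$ be the centroid $o_i$ if $\alpha_{ij}=1$, and the point $i$ otherwise.

Let $Z$ be $k$-admissible, with $F=\mathcal F(A,Z)>0$ and $F\ge\mathrm F_{opt}/h$. We define three measures on $\Omega\times\Omega$. Each pair $(i,j)$ contributes as follows:

- to $q$, mass $Z_{ij}d_{ij}/(2F)$ at $(x_{ij},x_{ji})$;
- to $c$, mass $\alpha_{ij}Z_{ij}\rho_i/F$ at $(i,x_{ji})$;
- to $c'$, mass $\alpha_{ij}\alpha_{ji}Z_{ij}\sqrt{\rho_i\rho_j}/F$ at $(i,j)$.

All three are supported on the support of $\pi$.

**Lemma 4.** *The measure $q$ is a probability distribution with $\sum q^2/\pi\le288K^2$. The measures $c$ and $c'$ have mass at most $2\eta^2$, and $\sum c^2/\pi$ and $\sum c'^2/\pi$ are at most $5K$.*

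In words, however $Z$ is chosen, its pair distribution is concentrated relative to $\pi$ by a factor of only $O(K^2)$.

*Proof.* The statements about mass follow from $\sum Z_{ij}d_{ij}=2F$ and the definition of $\alpha_{ij}$.

We first consider $q$. At a pair of centroids, $q/\pi\le4k^2$.

At a pair consisting of a point $i$ and a centroid, only indices $j$ with $d_{ij}<\rho_i/\eta^2$ contribute. The row sums of $Z$ are at most $1$, so $q\le\rho_i/(2\eta^2F)$. Hence $q/\pi\le2kh/\eta^2\le32K^2$. Since $q$ has mass $1$, these two kinds of pairs together contribute at most $32K^2$ to $\sum q^2/\pi$.

At a pair of points $(i,j)$ with positive $q$-mass, we have $\rho_i\rho_j>\eta^4d_{ij}^2$. These pairs contribute at most
$$\sum\frac{Z_{ij}^2d_{ij}^2}{4F^2}\cdot\frac{4\mathrm F_{opt}^2}{\rho_i\rho_j}\le\frac{h^2\|Z\|_F^2}{\eta^4}\le256K^2 .$$

Next consider $c$. At a pair consisting of a point $i$ and a centroid, $c\le\rho_i/F$, so $c/\pi\le4kh$. These pairs contribute at most $8K\eta^2\le K$. At a pair of points with positive $c$-mass, we have $\rho_i\le\eta^2d_{ij}<\rho_j$. These pairs contribute at most
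$$\sum\frac{Z_{ij}^2\rho_i^2}{F^2}\cdot\frac{4\mathrm F_{opt}^2}{\rho_i\rho_j}\le4h^2\|Z\|_F^2\le4K.$$

Finally, $\sum c'^2/\pi\le4h^2\|Z\|_F^2\le4K$ directly from the definition. ∎

## 5 Feature Extraction with Random Projections

> **Algorithm 1.**
> **Input:** $A\in\mathbb R^{m\times n}$ and a dimension $r$.
> 1. Draw a Gaussian or sign matrix $R\in\mathbb R^{n\times r}$.
> 2. Return $AR$.

With signs, this is the projection algorithm of [BZMD15]. Only the number of columns and the analysis are different.

**Theorem 5.** *Let $h\ge1$ and $0<\delta<1$. Put*
$$K=kh^2,\qquad L=\ln(10^4K^2/\delta),\qquad \xi=13K^{-1/4}\tau(L).$$
*Let $\theta_-<1<\theta_+$ be the two solutions of $rI(\theta)=L$. With probability at least $1-\delta$, the following holds for every $k$-admissible $Z$ with $\mathcal F(A,Z)\ge\mathrm F_{opt}/h$. For both Gaussian and sign matrices,*
$$|\mathcal F(AR,Z)-\mathcal F(A,Z)|\le(\tau(L)+\xi)\,\mathcal F(A,Z).$$
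*For a Gaussian matrix, moreover,*
$$(\theta_--\xi)\,\mathcal F(A,Z)\le\mathcal F(AR,Z)\le(\theta_++\xi)\,\mathcal F(A,Z).$$

Taking $h=1$ covers every partition into at most $k$ clusters. Thus $(8+o(1))\varepsilon^{-2}\ln k$ random signs per feature vector's image, that is, this many columns, preserve all $k$-means costs within $1\pm\varepsilon$ as $k\to\infty$ and $\varepsilon\to0$. For every $k\ge2$ and $\varepsilon<1$, $O(\varepsilon^{-2}\log(k/\delta))$ columns suffice.

*Proof.* Write $\tau=\tau(L)$. If $\mathcal F(A,Z)=0$, then $\mathcal F(AR,Z)=0$, so we may assume $F=\mathcal F(A,Z)>0$.

**The good event.** We identify elements of $\Omega$ with their locations and define four families of random variables on $\Omega\times\Omega$:
$$W^1_{x,y}=\Delta(\widehat{x-y}),\quad W^2_{i,y}=\Delta(\hat e_i,\widehat{o_i-y}),\quad W^3_{i,y}=\Delta(\hat e_i),\quad W^4_{i,j}=\Delta(\hat e_i,\hat e_j).$$
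Here $i,j$ are points, and each family is zero at the indices where it has not been defined. We condition on the conclusion of Lemma 3 for all four families.

We also choose two numbers $t_-<0<t_+$. For Gaussian matrices take $t_\pm=(1-1/\theta_\pm)/2$. For sign matrices take $t_\pm=\pm b/(1+2b)$, where $b=\sqrt{L/r}$. Let $\bar\psi$ be the exact Gaussian formula of Lemma 2 in the first case, and the upper bound $t^2/(1-2|t|)$ in the second. We condition on
$$\sum\pi e^{trW^1}\le(4/\delta)\,e^{r\bar\psi(t)}\qquad\text{for }t=t_\pm.\tag{3}$$
By Markov's inequality, the total failure probability is at most $4(0.026\delta)+\delta/2<\delta$. None of these events depends on $Z$.

Lemmas 3 and 4, together with $K^{-1/2}=16\eta^2$, now give for every $Z$ in the theorem
$$\sum q(W^1)^2\le18\tau^2,\qquad \sum c(W^2)^2,\ \sum c(W^3)^2,\ \sum c'(W^4)^2\le38\eta^2\tau^2.\tag{4}$$

**Decomposition.** Put
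$$v_{ij}=x_{ij}-x_{ji},\qquad w_{ij}=\alpha_{ij}e_i-\alpha_{ji}e_j .$$
Then $p_i-p_j=v_{ij}+w_{ij}$ and $\|w_{ij}\|\le2\eta\sqrt{d_{ij}}$. Since $\eta\le1/4$,
$$\big|\,\|v_{ij}\|^2/d_{ij}-1\big|\le5\eta,\qquad \sum Z_{ij}\|v_{ij}\|^2\le\tfrac92F.$$
Expanding the quadratic form gives
$$\frac{\mathcal F(AR,Z)-F}{F}=\underbrace{\frac1{2F}\sum Z_{ij}\Delta(v_{ij})}_{T_1}+\underbrace{\frac1F\sum Z_{ij}\Delta(w_{ij},v_{ij})}_{T_2}+\underbrace{\frac1{2F}\sum Z_{ij}\Delta(w_{ij})}_{T_3}.$$

We have $\Delta(v_{ij})=\|v_{ij}\|^2W^1_{x_{ij},x_{ji}}$. Cauchy–Schwarz and (4) therefore give
$$\Big|T_1-\sum qW^1\Big|\le5\eta\sum q|W^1|\le5\sqrt{18}\,\eta\tau\le21.3\,\eta\tau.$$

Both $v_{ij}$ and $w_{ij}$ are antisymmetric in $(i,j)$, and $Z$ is symmetric. Hence $T_2=\frac2F\sum\alpha_{ij}Z_{ij}\Delta(e_i,v_{ij})$. When $\alpha_{ij}=1$ we have $v_{ij}=o_i-x_{ji}$. Thus
$$|T_2|\le\frac2F\Big(\sum Z_{ij}\|v_{ij}\|^2\Big)^{1/2}\Big(F\sum c(W^2)^2\Big)^{1/2}\le2\sqrt{171}\,\eta\tau\le26.2\,\eta\tau .$$

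By the same symmetry, $T_3=\sum cW^3-\sum c'W^4$. Both measures have mass at most $2\eta^2$, so
$$|T_3|\le2\sqrt{76}\,\eta^2\tau\le4.4\,\eta\tau.$$

Adding the three estimates,
$$\Big|\frac{\mathcal F(AR,Z)}{F}-1-\sum qW^1\Big|\le52\,\eta\tau=\xi.\tag{5}$$

**The main term.** Apply (2) with $f=trW^1$. By (3) and Lemma 4,
$$t\sum qW^1\le\bar\psi(t)+\frac1r\ln\frac{4\cdot288K^2}{\delta}\le\bar\psi(t)+\frac Lr\qquad\text{for }t=t_\pm .$$

For Gaussian matrices, $\bar\psi(t_\pm)+I(\theta_\pm)=t_\pm(\theta_\pm-1)$. Therefore $\theta_--1\le\sum qW^1\le\theta_+-1$. We also have $|\theta_\pm-1|\le\tau$, because the exact Gaussian function lies below the upper bound in Lemma 2.

For sign matrices, $\bar\psi(t_\pm)+L/r=|t_\pm|\tau$, so $|\sum qW^1|\le\tau$. In both cases, (5) completes the proof. ∎

We now pass from costs to approximation ratios. In the next lemma $h=1$, and $\kappa=1+\tau(\ln(1/\delta))$.

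**Lemma 6.** *Let $R$ be Gaussian. With probability at least $1-3\delta$, for every $\gamma\ge1$, every $\gamma$-approximate partition $\tilde{\mathcal S}$ of $AR$ satisfies*
$$\mathcal F(A,\tilde{\mathcal S})\le\gamma\kappa\,\min\Big\{\frac1{\theta_--\xi},\ \frac9{\theta_-}\Big\}\,\mathrm F_{opt},$$
*where the first entry is omitted if $\theta_-\le\xi$.*

*Proof.* If $\mathrm F_{opt}>0$, then $\mathcal F(AR,\mathcal S_{opt})/\mathrm F_{opt}-1$ is a fixed convex combination of variables $\Delta(u)$ with $\|u\|=1$. By convexity it obeys the moment bound of Lemma 2. Hence, with probability at least $1-\delta$,
$$\mathcal F(AR,\mathcal S_{opt})\le\kappa\mathrm F_{opt}.$$
This inequality is trivial if $\mathrm F_{opt}=0$. It gives $\mathcal F(AR,\tilde{\mathcal S})\le\gamma\kappa\mathrm F_{opt}$, and Theorem 5 yields the first bound.

The second bound follows the argument of [CEMMP15]. Let $O$ be the matrix with rows $o_i$. With probability at least $1-k^2e^{-L}\ge1-\delta$, no squared distance between optimal centroids is multiplied by less than $\theta_-$. Then $\mathcal F(OR,\tilde{\mathcal S})\ge\theta_-\mathcal F(O,\tilde{\mathcal S})$.

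The function $\mathcal F(\cdot,\tilde{\mathcal S})^{1/2}$ is a seminorm bounded by the Frobenius norm, and $\|(A-O)R\|_F^2=\mathcal F(AR,\mathcal S_{opt})$. Two applications of the triangle inequality give
$$\mathcal F(A,\tilde{\mathcal S})^{1/2}\le\mathrm F_{opt}^{1/2}+\theta_-^{-1/2}(\sqrt\gamma+1)(\kappa\mathrm F_{opt})^{1/2}\le3(\gamma\kappa\mathrm F_{opt}/\theta_-)^{1/2}.\qquad∎$$

Since $1/\theta_-\le e^{1+2L/r}$, the ratio is $O_\delta(k^{4/r})$ in every dimension $r\ge1$. Define
$$r^*(k,\Gamma)=\frac{2\ln k}{I(1/\Gamma)}=\frac{4\ln k}{\ln\Gamma-1+1/\Gamma}.$$

**Theorem 7.** *For all $\zeta,\delta\in(0,1)$ there is a $k_0$ with the following property. Let $k\ge k_0$, $\Gamma>1$ and $r\ge(1+\zeta)r^*(k,\Gamma)$, and let $R$ be Gaussian. For every $A$, with probability at least $1-3\delta$, every $\gamma$-approximate partition of $AR$ has cost at most $\gamma\Gamma\,\mathrm F_{opt}$ on $A$.*

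In words, $r^*$ features suffice to leading order. The threshold $k_0$ does not depend on $\Gamma$, so $\Gamma$ may tend to $1$ or to $\infty$ at any rate.

*Proof.* Put $\theta=1/\Gamma$. For large $k$, the assumption on $r$ gives
$$I(\theta_-)=L/r\le I(\theta)/(1+\zeta/2).\tag{6}$$
Since $2I(\theta)\le\ln\Gamma$, it follows that $1/\theta_-\le e\,\Gamma^{1/(1+\zeta/2)}$. The quantity $\kappa$ is bounded in terms of $\delta$ alone. The second bound of Lemma 6 therefore proves the theorem whenever $\Gamma\ge\Gamma_0$, for a suitable $\Gamma_0=\Gamma_0(\zeta,\delta)$.

Now let $\Gamma<\Gamma_0$. By (6), (1) and the convexity of $I$,
$$\frac\zeta3\cdot\frac{(1-\theta)^2}{4}\le I(\theta)-I(\theta_-)\le\frac{1-\theta}{2\theta}\,(\theta_--\theta).$$
Hence $\theta_--\theta\ge\zeta(1-\theta)/(6\Gamma_0)$.

Again by (6) and (1), $\tau(L)\le2\Gamma_0(1-\theta)$. Moreover,
$$\xi=13k^{-1/4}\tau(L),\qquad \kappa-1\le\sqrt{\ln(1/\delta)/L}\;\tau(L).$$
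Both are $o(1)\cdot(1-\theta)$ as $k\to\infty$, uniformly in $\Gamma<\Gamma_0$. Thus $\theta_--\xi\ge\kappa\theta$ for large $k$, and the first bound of Lemma 6 applies. ∎

The parameter $h$ gives a guarantee for individual clusters.

**Corollary 8.** *Let $k\ge2$, $h\ge1$ and $0<\varepsilon\le1/3$. For a suitable $r=O(\varepsilon^{-2}\log(kh/\delta))$, the following statements hold with probability at least $1-2\delta$, for both Gaussian and sign matrices.*

1. *Every subset of the points whose $1$-means cost is at least $\mathrm F_{opt}/h$ has that cost preserved within $1\pm\varepsilon$.*
2. *Let $\hat{\mathcal S}$ be optimal for $AR$, and let $D$ be the total cost on $A$ of the clusters of $\mathcal S_{opt}$ that are not clusters of $\hat{\mathcal S}$. Then*
$$\mathcal F(A,\hat{\mathcal S})-\mathrm F_{opt}\le3\varepsilon D+\mathrm F_{opt}/h.$$

*Proof.* Choose $r$ so that $\tau(L)+\xi\le\varepsilon$. The first statement is a special case of Theorem 5.

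By Lemma 2, convexity and a union bound, with probability at least $1-\delta$ no cluster of $\mathcal S_{opt}$ has its cost multiplied by more than $1+\varepsilon$. Let $D'$ be the total cost on $A$ of the clusters of $\hat{\mathcal S}$ that are not in $\mathcal S_{opt}$. The quantity to be bounded is $D'-D$.

If $D'<\mathrm F_{opt}/h$, we are done. Otherwise Theorem 5 applies to this family of clusters. The shared clusters cancel when we compare the two partitions on $AR$. Optimality of $\hat{\mathcal S}$ therefore gives $(1-\varepsilon)D'\le(1+\varepsilon)D$, so $D'-D\le3\varepsilon D$. ∎

**Discussion.** Up to the term $\mathrm F_{opt}/h$, the loss is charged only to the clusters that change. If every other partition violates the inequality in statement 2, then $\hat{\mathcal S}=\mathcal S_{opt}$.

## 6 A Matching Lower Bound

**Theorem 9.** *For all $\zeta,\delta\in(0,1)$ there is a $k_0$ with the following property. Let $k\ge k_0$, $\Gamma>1$ and $1\le r\le(1-\zeta)r^*(k,\Gamma)$, and let $n$ be sufficiently large. For every distribution on matrices $R\in\mathbb R^{n\times r}$, there is a matrix $A\in\mathbb R^{(k+1)\times n}$ such that, with probability at least $1-\delta$, some optimal partition of $AR$ costs more than $\Gamma\,\mathrm F_{opt}$ on $A$.*

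In words, no oblivious linear map can improve the leading constant of Theorem 7. The proof uses two Gaussian estimates, which are proved in the Appendix.

**Lemma 10.** *Let $z_1,z_2,z_3$ be independent standard Gaussian vectors in $\mathbb R^r$, and put $z_{ab}=(z_a-z_b)/\sqrt2$. Let $0<\theta<1$ and $y=rI(\theta)$. Then*
$$\Pr(\|z_{12}\|^2\le\theta r)\ge\frac{e^{-y}}{8\sqrt{y+1}},\qquad \Pr(\|z_{12}\|^2\le\theta r,\ \|z_{13}\|^2\le\theta r)\le e^{-3y/2}.$$

*Proof of Theorem 9.* Put $\delta'=\delta/4$, $\ell=\ln(1/\delta')$ and $y=(2-\zeta)\ln k$. Define $\beta,\theta_1\in(0,1)$ by $rI(\beta)=\ell$ and $rI(\theta_1)=y$.

We first show that $\theta_1<\beta/\Gamma$. By (1), the function $H(u)=\sqrt{rI(e^{-u})}$ satisfies $H'(u)\le\sqrt r/2$ for $u>0$. The inequality $e^{-u}-1+u\ge u^2/(2+u)$ gives $\ln(1/\beta)\le\tau(\ell)$. Therefore, for large $k$,
$$H\big(\ln\Gamma+\ln(1/\beta)\big)\le\sqrt{2(1-\zeta)\ln k}+\sqrt\ell+\ell<\sqrt y .$$
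This proves the claim. Fix $\theta'$ with $\theta_1/\beta<\theta'<1/\Gamma$.

**The instance.** Let $g_0,\dots,g_k$ be independent standard Gaussian vectors in $\mathbb R^n$. The rows of $A$ are
$$g_1,\ \dots,\ g_k,\ \ g_k+\sqrt{2\theta'}\,g_0.$$
Call the partition that merges only the last two rows *planted*. With probability tending to $1$ as $n\to\infty$, it costs $(\theta'+o(1))n$, while all other pairs have squared distance at least $(2-o(1))n$. Every other partition places one of those pairs in a common cluster, and so costs at least $(1-o(1))n$. For large $n$, with probability at least $1-\delta'$, all other partitions therefore cost more than $\Gamma\,\mathrm F_{opt}$.

**The projection.** Fix $R$, and write its singular value decomposition as $R=U\Sigma V^T$, where $U\in\mathbb R^{n\times r}$ has orthonormal columns. The vectors $z_a=g_aU$ are independent standard Gaussians in $\mathbb R^r$. Put $Q(z)=\|\hat z\Sigma\|^2$, so that $\|z\Sigma\|^2=\|z\|^2Q(z)$. For a standard Gaussian $z$, the variables $\|z\|$ and $Q(z)$ are independent.

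Choose $q_0$ with $\Pr(Q\le q_0)\ge\delta'$ and $\Pr(Q\ge q_0)\ge1-\delta'$. With probability at least $1-2\delta'$, we have $\|z_0\|^2\ge\beta r$ and $Q(z_0)\ge q_0$. In that case the planted pair has projected squared distance at least $2\theta'\beta rq_0$.

Let $N$ count the pairs $1\le a<b\le k$ with $\|z_{ab}\|^2\le\theta_1r$ and $Q(z_{ab})\le q_0$. Disjoint pairs give independent events, so Lemma 10 yields
$$\mathbb EN\ge\binom k2\frac{\delta'e^{-y}}{8\sqrt{y+1}},\qquad \operatorname{Var}N\le\mathbb EN+k^3e^{-3y/2}.$$
By Chebyshev's inequality,
$$\Pr(N=0)=O_\delta\big(k^{-\zeta/2}\ln k\big)\le\delta'$$
for large $k$, uniformly in $R$.

A pair counted by $N$ has projected squared distance at most $2\theta_1rq_0\le2\theta'\beta rq_0$. Merging it is no more expensive on $AR$ than merging the planted pair. Hence some non-planted partition is optimal for $AR$.

All these events hold together with probability at least $1-\delta$ over $A$, for each fixed $R$. Averaging over $R$ produces a single matrix $A$ as required. ∎

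## 7 Conclusions

For oblivious linear feature extraction, the trade-off between dimension and $k$-means approximation ratio is, to leading order, $rI(1/\Gamma)=2\ln k$. The worst case already occurs with $k+1$ points, and arbitrarily many further points do not change the leading term. The upper bound uses only the nonnegativity of a clustering matrix, its row sums and its Frobenius norm. We leave open the corresponding exact trade-off for nonlinear and data-dependent maps.

## Appendix

### Proof of Lemma 2

The variable $r\Delta(u)$ is a sum of $r$ independent copies of $G^2-1$, where $G$ is a standard Gaussian or a normalized Rademacher sum. The Gaussian formula is the usual $\chi^2$ moment generating function.

The even moments of a normalized Rademacher sum are at most those of a standard Gaussian. In both cases, for $0\le t<1/2$,
$$\psi(t)\le-t-\tfrac12\ln(1-2t)\le\frac{t^2}{1-2t}.$$
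For negative arguments, use $\mathbb Ee^{-tG^2}\le1-a$, where $a=t-\frac32t^2\ge0$. Since $\ln(1-a)\le-a-a^2/2$,
$$\psi(-t)\le t^2+\tfrac32t^3\le\frac{t^2}{1-2t}.$$
The tail bounds follow from Markov's inequality with $|t|=b/(1+2b)$, where $b=\sqrt{s/r}$. ∎

### Proof of Lemma 3

Polarization gives $\Delta(x,y)=\frac14(\Delta(x+y)-\Delta(x-y))$, and $\|x+y\|^2+\|x-y\|^2\le4$. Lemma 2 therefore implies $\Pr(|W_\omega|>\tau(s))\le4e^{-s}$.

Write $\tau=\tau(L)$. For $s\ge L$ we have $\tau(s)\le\tau s/L$. Integrating the tail, with $E$ a standard exponential variable,
$$\mathbb E\big[W_\omega^4\,\mathbf 1_{|W_\omega|>\tau}\big]\le4e^{-L}\tau^4\,\mathbb E(1+E/L)^4\le260e^{-L}\tau^4 .$$
By Markov's inequality, with probability at least $1-0.026\delta$,
$$\sum\pi W^4\mathbf 1_{|W|>\tau}\le\tau^4/K^2.$$
On this event, the indices with $|W|\le\tau$ contribute at most $\tau^2\sum c$ to $\sum cW^2$. By Cauchy–Schwarz, the remaining indices contribute at most $(\tau^2/K)(\sum c^2/\pi)^{1/2}$. ∎

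### Proof of Lemma 10

The density of $\|z_{12}\|^2/r$ is $C_rx^{-1}e^{-rI(x)}$, where $C_r=(r/2e)^{r/2}/\mathrm{Gamma}(r/2)$. Stirling's bound gives $C_r\ge\sqrt r/5$.

For $x<1$, substitute $s=rI(x)$. By (1), $|ds/d\ln x|=r(1-x)/2\le\sqrt{rs}$. Hence
$$\Pr(\|z_{12}\|^2\le\theta r)\ge\frac15\int_y^{y+1}\frac{e^{-s}}{\sqrt s}\,ds\ge\frac{e^{-y}}{8\sqrt{y+1}}.$$

For the second estimate, corresponding coordinates of $z_{12}$ and $z_{13}$ have correlation $1/2$. Thus
$$\mathbb E\,e^{-t(\|z_{12}\|^2+\|z_{13}\|^2)}=\big((1+2t)^2-t^2\big)^{-r/2}.$$
Markov's inequality with $1+2t=1/\theta$ bounds the joint probability by
$$e^{-2y}\big(1-(1-\theta)^2/4\big)^{-r/2}.$$
Finally, put $x=1-\theta$ and compare power series:
$$-\ln(1-x^2/4)=\sum_{j\ge1}\frac{x^{2j}}{j4^j}\le\sum_{j\ge2}\frac{x^j}{2j}=I(\theta).$$
The joint probability is therefore at most $e^{-2y+y/2}=e^{-3y/2}$. ∎
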